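\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\IR}{\mathcal{R}}
\newcommand{\IC}{\mathcal{C}}
\newcommand{\HO}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Alg}{\mathbb{A}}

\begin{document}

\title{Dual Equivalence for Arbitrary Local Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roby, Sottile, Stroomer, and West showed that jeu de taquin, internal row
insertion, internal column insertion, and hopscotch preserve Knuth
equivalence and have a common theory of dual equivalence. We treat all
reversible local rules, of which there are uncountably many. The dual
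equivalence classes of every such rule obey a Littlewood--Richardson formula.
The four operations above have the fewest classes, and they are the only ones
that preserve Knuth equivalence or that give Haiman's dual equivalence. On
standard tableaux they are already singled out by the two tableaux of shape
$(2,1)$. We also find all insertion rules on Young's lattice that preserve
dual equivalence. These form an uncountable family lying between row and
column insertion.
\end{abstract}

\maketitle

\section*{Introduction}

A local rule for filling in growth diagrams defines an operation on pairs of
tableaux, and with it a notion of dual equivalence. Roby, Sottile, Stroomer,
and West~\cite{RSSW} made this definition for an arbitrary reversible rule and
worked it out in four cases. They proved that jeu de taquin, internal row
insertion, internal column insertion, and hopscotch preserve Knuth
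equivalence, and that each yields the dual equivalence of Haiman~\cite{Ha92}.

We extend this theorem to a statement about every reversible local rule $\LL$.
If $d_\LL(\lambda/\mu)$ is the number of $\LL$-dual equivalence classes of
shape $\lambda/\mu$, then
$$
 d_\LL(\lambda/\mu)\ =\ \sum_\nu c^\lambda_{\mu\nu}\,d_\LL(\nu)
 \ \geq\ \sum_\nu c^\lambda_{\mu\nu}\,.
$$
The right side counts Haiman's classes, and equality holds for all shapes
exactly when $\LL$ is one of the four operations. No uniformity is asked of
$\LL$, which may make unrelated choices at different shapes. Even so, a rule
that departs from the classical one on standard tableaux at a single shape,
however large, can turn a horizontal domino into a vertical one, and it
separates the two standard tableaux of shape $(2,1)$.

Arbitrary insertion rules go back to Garsia and McLarnan~\cite{GM} and to
Fomin~\cite{Fo}, who used them for bijective proofs; see also~\cite{SA}. Later
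work on the operations of~\cite{RSSW} has concentrated on the classical rules
and their analogues. Internal row and column insertion generate the dynamics
studied in~\cite{IMS,IMSS}. Thomas and Yong~\cite{TY} carried dual equivalence
to cominuscule posets. Schreier-Aigner and Valencia-Porras~\cite{SV} relate
the two insertions to the Bender--Knuth and Lascoux--Sch\"utzenberger
involutions and study $(q,t)$-analogues. A different way of singling out row
insertion, through the Yang--Baxter equation, is explained by
Petrov~\cite{Pe}. We know of no earlier formula for the classes of a general
rule, and no earlier converse to the theorem of~\cite{RSSW}.

Section~\ref{S:tab} fixes notation. Section~\ref{S:rules} defines local rules
and states our three theorems on reversible rules. The
Littlewood--Richardson formula is proved in Section~\ref{S:count}. We apply it
to tableaux with two and three boxes in Sections~\ref{S:two}
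and~\ref{S:three}, and pass to column-strict tableaux in
Section~\ref{S:strips}. In Section~\ref{S:bump} we give up reversibility, and
new operations appear.

The rules whose moves preserve Haiman's dual equivalence on standard tableaux
turn out to be the following.
\begin{center}\medskip
\begin{tabular}{l|l}
Kind of rule&Rules preserving dual equivalence\\\hline
switching&jeu de taquin\\
reversible insertion, $n$ columns&internal row insertion\\
reversible insertion, $n$ rows&internal column insertion\\
stable complement of the last&hopscotch\\
insertion on Young's lattice&the rules $\I_Z$ of Section~\ref{S:bump}
\end{tabular}
\end{center}

\section{Shapes and tableaux}\label{S:tab}

A box is a pair $(i,j)$ of integers, lying in row $i$ and column $j$. We use
three lattices of {\it shapes}. The first is Young's lattice $\Y$. The second
is the set $\Lambda_n$ of weakly decreasing sequences $\lambda$ of $n$
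integers, where $\lambda$ is identified with the set of boxes $(i,j)$ having
$1\leq i\leq n$ and $j\leq\lambda_i$. The third, $\Lambda_n^t$, consists of
the transposes of these sets. We take $n\geq2$, except in
Lemma~\ref{L:comm}. Each lattice contains a zero shape, and the shapes
containing $0$ are partitions. We call $\nu/0$ a {\it straight} shape.

Write $c^\lambda_{\mu\nu}$ for the Littlewood--Richardson coefficients, with
$\nu$ always a partition. In $\Lambda_n$ they are the structure constants of
the Laurent Schur polynomials in $n$ variables. They are unchanged by
translating $\lambda/\mu$, or by transposing all three shapes.

A {\it tableau} of shape $\lambda/\mu$ is a chain of shapes from its
{\it inner border} $\mu$ to its {\it outer border} $\lambda$ whose steps are
horizontal strips. We omit empty strips, on which a local rule has no choice.
A shape with $k$ boxes then has at most $k^k$ tableaux. A tableau is
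{\it standard} if each step is one box, and we write it as
$(\mu;x_1,\ldots,x_k)$ or $(x_1,\ldots,x_k)$, listing the boxes in order.

The {\it diagonal} of $(i,j)$ is $j-i$. We write $x<y$ when $x$ has a smaller
diagonal than $y$, and `between' always refers to this strict order. We often
use that
\begin{equation}\label{E:alt}
 \mbox{the addable and removable boxes of a shape alternate in this order.}
\end{equation}
Any three consecutive boxes of a standard tableau have distinct diagonals. A
consecutive pair $x_i,x_{i+1}$ is an {\it ascent} if $x_i<x_{i+1}$, and
otherwise a {\it descent}. A standard tableau is {\it monotone} if it has only
ascents or only descents. A shape has an increasing tableau exactly when it is
a horizontal strip $S$; this tableau is the standard renumbering $st(S)$.
Likewise, it has a decreasing tableau exactly when it is a vertical strip.

Knuth equivalence and dual equivalence have their usual meanings, after
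translating into the positive quadrant. We need the following facts
from~\cite{Ha92} and~\cite[Ch.~5]{Fu}.

\begin{enumerate}
\item[(F1)] Tableaux of the same straight shape are dual equivalent, and there
are $\sum_\nu c^\lambda_{\mu\nu}$ dual equivalence classes of shape
$\lambda/\mu$. Exactly $c^\lambda_{\mu\nu}$ tableaux of shape $\lambda/\mu$
are Knuth-equivalent to a given tableau of straight shape $\nu$.
\item[(F2)] Among standard tableaux with at most three boxes, each monotone
tableau is alone in its dual equivalence class. The other classes are the
pairs $\{(x,y,z),(x,z,y)\}$ with $x$ between $y$ and $z$, and the pairs
$\{(x,y,z),(y,x,z)\}$ with $z$ between $x$ and $y$.
\end{enumerate}

\section{Local rules and their moves}\label{S:rules}

The definitions in this section follow~\cite[\S3]{RSSW}.

\subsection{Local rules}
A {\it square} is an array of shapes
$$
 \begin{array}{cc}\alpha&\beta\\\gamma&\delta\end{array}
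$$
in which $\beta/\alpha$ and $\delta/\gamma$ are horizontal strips of equal
size, as are $\gamma/\alpha$ and $\delta/\beta$.

\begin{defn}
Let $\LL$ be a set of squares which is closed under exchanging $\beta$ and
$\gamma$. It is a {\it switching rule} on $\Y$ if each possible triple
$(\alpha,\beta,\delta)$ lies in exactly one of its squares. It is a
{\it reversible insertion rule} on $\Lambda_n$ or $\Lambda_n^t$ if this holds
for each possible triple $(\alpha,\beta,\gamma)$ and each possible triple
$(\beta,\gamma,\delta)$. We call either kind a {\it reversible rule}. A
{\it box rule} is defined in the same way using only strips of size one, and
it acts only on standard tableaux.
\end{defn}

Every reversible rule restricts to a box rule, and box rules are easy to list.
A switching box rule has a choice only when $\delta/\alpha$ consists of two
non-adjacent boxes. It then takes $\gamma\neq\beta$ for both values of
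$\beta$, or $\gamma=\beta$ for both. An insertion box rule has
$\delta=\beta\cup\gamma$ when $\beta\neq\gamma$. When $\beta=\gamma$ and
$\alpha=\beta-x$, it has $\delta=\beta+\varphi_\beta(x)$, where
$\varphi_\beta$ is an arbitrary bijection from the removable boxes of $\beta$
to its addable boxes.

Each lattice has one {\it classical} rule: jeu de taquin $\J$ on $\Y$,
internal column insertion $\IC$ on $\Lambda_n$, and internal row insertion
$\IR$ on $\Lambda_n^t$. On boxes, $\J$ takes $\gamma\neq\beta$ whenever it
can, while $\IC$ and $\IR$ take the increasing bijection $\varphi_\beta$.

\subsection{Moves}
Consider a growth diagram, that is, a rectangular array of shapes all of whose
squares lie in $\LL$. The passage from its top row to its bottom row, or back,
is an {\it $\LL$-move}. A move is specified by one side column of the diagram.
For a switching rule we give the right column to go down and the left column
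to go up. For an insertion rule it is the other way round. A move is
{\it inner} if it is specified by the left column, and {\it outer} otherwise.
The inverse of an inner move is outer, and conversely.

The {\it orbit} of a tableau consists of all tableaux reached from it by
moves. Tableaux $P,P'$ of the same shape are {\it $\LL$-dual equivalent},
written $P\approx P'$, if every sequence of moves takes them to tableaux of a
common shape. Moves have three elementary properties.

\begin{enumerate}
\item[(M1)] A move restricts to a move on any consecutive part of a tableau.
An inner move on $P$ extends to any tableau that begins with $P$.
\item[(M2)] If $P\approx P'$, then the diagrams of a given move on $P$ and on
$P'$ agree in both side columns, and the results are again $\LL$-dual
equivalent. Both are undone by the same move, so a move carries each class
bijectively onto a class.
\item[(M3)] Moves by single boxes can take any tableau to a straight shape.
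\end{enumerate}
For (M2), perform the move one row at a time. For (M3) with a switching rule,
use inner moves. With an insertion rule, first use outer moves until the outer
border is contained in $0$, and then use inner moves.

Here is the theorem that we extend.

\begin{prop}[{\cite[Theorems 3.2, 4.2, 5.3]{RSSW}, \cite{SS}}]\label{P:RSSW}
If $\LL$ is classical, then $\LL$-moves preserve Knuth equivalence class, and
$\LL$-dual equivalence is dual equivalence.
\end{prop}

Confining the moves to one lattice, or to single boxes, does not enlarge this
relation. Indeed, related tableaux can be moved to a common straight shape by
(M3), where they are dual equivalent, and then moved back.

\begin{rem}
Hopscotch $\HO$ is defined as the stable complement of $\IC$
\cite[Definition~5.5]{RSSW}: its move by a stable tableau $Q$ is the
$\IC$-move by the complement $Q^S$. The same definition applies to any
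reversible insertion rule on $\Lambda_n$, and it leaves the set of moves on
ordinary tableaux unchanged. Everything below therefore holds for this fourth
kind of rule, with $\HO$ as the classical one.
\end{rem}

\subsection{Dual equivalence for a general rule}
Our first theorem reduces the classes of any rule to those of straight shape.

\begin{thm}\label{T:LR}
Let $\LL$ be a reversible rule or a box rule. For each shape $\lambda/\mu$
there is a bijection $P\mapsto(r(P),\kappa(P))$ from the tableaux of shape
$\lambda/\mu$ to the pairs $(T,j)$, where $T$ has some straight shape $\nu$
and $1\leq j\leq c^\lambda_{\mu\nu}$, such that
\begin{enumerate}
\item[(i)] $r(P)$ lies in the orbit of $P$, and
\item[(ii)] $P\approx P'$ if and only if $r(P)\approx r(P')$ and
$\kappa(P)=\kappa(P')$.
\end{enumerate}
\end{thm}

In particular, if $K$ is a union of orbits and $K(\lambda/\mu)$ is the set of
its members of shape $\lambda/\mu$, then
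\begin{equation}\label{E:K}
 |K(\lambda/\mu)|\ =\ \sum_\nu c^\lambda_{\mu\nu}\,|K(\nu)|\,.
\end{equation}
The numbers of $\LL$-dual equivalence classes satisfy
\begin{equation}\label{E:d}
 d_\LL(\lambda/\mu)\ =\ \sum_\nu c^\lambda_{\mu\nu}\,d_\LL(\nu)
 \ \geq\ \sum_\nu c^\lambda_{\mu\nu}\,.
\end{equation}

\begin{thm}\label{T:box}
For a box rule $\LL$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\LL$ is classical.
\item[(ii)] The standard tableaux of straight shapes $(2)$ and $(1,1)$ lie in
different orbits.
\item[(iii)] The two standard tableaux of straight shape $(2,1)$ are
$\LL$-dual equivalent.
\end{enumerate}
\end{thm}

For instance, $\J$ is the only switching box rule for which rectification does
not depend on the order of the slides. For such a rule the rectification is
constant on orbits, and so (ii) holds.

\begin{thm}\label{T:strip}
For a reversible rule $\LL$, the following are equivalent.
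\begin{enumerate}
\item[(i)] $\LL$ is classical.
\item[(ii)] $\LL$-moves preserve Knuth equivalence class.
\item[(iii)] $\LL$-dual equivalence is dual equivalence.
\item[(iv)] The lower bound in~\eqref{E:d} is attained for every shape.
\end{enumerate}
\end{thm}

We prove these theorems in Sections~\ref{S:count}--\ref{S:strips}. Other rules
can have theories which are neither trivial nor Haiman's.

\begin{ex}
Let $n\geq4$. Alter the box rule $\IC$ on $\Lambda_n$ by exchanging the two
values of $\varphi_\beta$ at $\beta=(1,1,0,\ldots,0)$. Let $w$ be a lattice
word containing each of $1,\ldots,n$ exactly $m$ times, and let $P(\mu,w)$ be
the tableau that adds boxes to $\mu$ in rows $w_1,w_2,\ldots$\,.

Apply the inner move that adds a box in row $i$ of $\mu$. Either $i=1$, or row
$i$ is shorter than row $i-1$ in every shape of $P(\mu,w)$. A removable box in
row $i$ thus ends the only row of its length. The shape $\beta$ has no such
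row, so the box is sent to its right neighbour. The result is therefore
$P(\mu+e_i,w)$, where $e_i$ is the $i$th unit vector. Every outer move by one
box on $P(\mu,w)$ is the inverse of such a move. Hence all standard tableaux
of shape $(m^n)$ are $\LL$-dual equivalent. By Theorem~\ref{T:box}, those of
shape $(2,1)$ are not.
\end{ex}

Theorem~\ref{T:LR} shows that $\LL$-dual equivalence refines Haiman's relation
after a permutation of the tableaux of each shape. We do not know whether this
permutation can always be taken to be the identity.

\section{Counting classes}\label{S:count}

A familiar way to identify Littlewood--Richardson coefficients is to check
compatibility with all the Pieri rules, as in~\cite{KTW}. A box rule supplies
only the Pieri rule for one box. We show that this is enough when the numbers
in question are bounded.

Let $\Y_n$ be the set of partitions with at most $n$ rows. Take either
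$\Omega_n=\Y_n$ and $\varepsilon=1$, or $\Omega_n=\Lambda_n$ and
$\varepsilon=-1$. Let $E$ be the matrix indexed by $\Omega_n$ with
$E(\mu,\lambda)=1$ if $\lambda=\mu+\varepsilon e_i$ for some $i$, and zero
otherwise. Let $\Alg_n$ consist of the real matrices $N$ indexed by $\Omega_n$
such that
\begin{enumerate}
\item[(a)] the entries of $N$ are bounded,
\item[(b)] for some $k$, we have $N(\mu,\lambda)=0$ unless
$\mu\subseteq\lambda$ and $|\lambda/\mu|\leq k$, and
\item[(c)] $EN=NE$.
\end{enumerate}
This is an algebra under matrix multiplication.

\begin{lem}\label{L:comm}
The algebra $\Alg_n$ is commutative for every $n\geq0$.
\end{lem}

\begin{proof}
As $\Alg_0=\mathbb{R}$, it suffices to embed $\Alg_n$ in the polynomial ring
$\Alg_{n-1}[t]$. For $N\in\Alg_n$ and integers $a,j$, define a matrix indexed
by $\Omega_{n-1}$ by
$$
 N^a_j(\mu,\lambda)\ :=\ N\bigl((a,\mu),(a+j,\lambda)\bigr),
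$$
taken to be zero if either argument is not a shape. It vanishes unless
$0\leq j\leq k$. Whenever $(a,\mu)$ and $(a+j+\varepsilon,\lambda)$ are
shapes, the corresponding entry of (c) reads
\begin{equation}\label{E:rec}
 N^{a+\varepsilon}_j(\mu,\lambda)-N^a_j(\mu,\lambda)\ =\
 \bigl(N^a_{j+\varepsilon}E-EN^a_{j+\varepsilon}\bigr)(\mu,\lambda)\,.
\end{equation}

Suppose that each entry of $N^a_{j+\varepsilon}$ is constant for large $a$,
and call the limit matrix $N_{j+\varepsilon}$. By~\eqref{E:rec}, each entry of
$N^a_j$ is eventually an arithmetic progression in $a$. It is bounded, so its
common difference is zero. Thus each entry of $N^a_j$ is eventually constant,
and $N_{j+\varepsilon}$ commutes with $E$. Inducting on $j$ from outside
$[0,k]$, we find that all the limits $N_j$ exist and lie in $\Alg_{n-1}$. The
map $N\mapsto\sum_jN_jt^j$ is a homomorphism, since
$(NM)^a_j=\sum_iN^a_iM^{a+i}_{j-i}$ and each entry of this is a sum over a
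finite set independent of $a$.

To see that it is injective, suppose that every $N_j$ is zero. Assume
inductively that $N^a_{j+\varepsilon}=0$ for all $a$. If $(a,\mu)$ and
$(a+j,\lambda)$ are shapes, then~\eqref{E:rec} applies at $a$ when
$\varepsilon=1$, and at $a+1$ when $\varepsilon=-1$. In both cases it gives
$N^a_j(\mu,\lambda)=N^{a+1}_j(\mu,\lambda)$. Repeating this, we obtain
$N^a_j(\mu,\lambda)=N_j(\mu,\lambda)=0$.
\end{proof}

\begin{lem}\label{L:LR}
If $N\in\Alg_n$, then $N(\mu,\lambda)=\sum_\nu c^\lambda_{\mu\nu}N(0,\nu)$.
\end{lem}

\begin{proof}
For a partition $\nu$, the matrix $S_\nu(\mu,\lambda):=c^\lambda_{\mu\nu}$
represents multiplication by $s_\nu$ in the basis of (Laurent) Schur
polynomials, while $E$ represents multiplication by
$x_1^\varepsilon+\cdots+x_n^\varepsilon$. The entries of $S_\nu$ are at most
$|\nu|!$. Hence $S_\nu\in\Alg_n$, and it commutes with $N$ by
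Lemma~\ref{L:comm}. If $\mu$ is a partition, then
$$
 N(\mu,\lambda)\ =\ (S_\mu N)(0,\lambda)\ =\ (NS_\mu)(0,\lambda)
 \ =\ \sum_\nu N(0,\nu)\,c^\lambda_{\mu\nu}\,.
$$
On $\Lambda_n$, commuting with $S_{(1^n)}$ means that $N$ is invariant under
translation by $(1^n)$. This reduces the general case to that of a partition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:LR}]
By (M2), moves act on $\LL$-dual equivalence classes. Fix an orbit $O$ of
classes, made of tableaux with $k$ boxes. Let $N(\mu,\lambda)\leq k^k$ be the
number of classes in $O$ of shape $\lambda/\mu$.

Consider growth diagrams with two rows whose columns are single boxes. Let the
top row have shape $\beta/\alpha$ and the bottom row shape $\delta/\gamma$.
For a switching rule, fix $\alpha$ and $\delta$. By (M2), these diagrams match
the possible classes of the top row bijectively with those of the bottom row.
Thus
$$
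 \sum_{\beta\lessdot\delta}N(\alpha,\beta)\ =\
 \sum_{\gamma\gtrdot\alpha}N(\gamma,\delta)\,,
$$
where $\lessdot$ denotes a cover. So the restriction of $N$ to each $\Y_n$
lies in $\Alg_n$. For an insertion rule, fixing $\beta$ and $\gamma$ instead
gives
$$
 \sum_{\alpha\lessdot\gamma}N(\alpha,\beta)\ =\
 \sum_{\delta\gtrdot\beta}N(\gamma,\delta)\,.
$$
Again $N\in\Alg_n$, after transposing shapes if the lattice is $\Lambda_n^t$.

By Lemma~\ref{L:LR}, we may match the classes $X\in O$ of shape $\lambda/\mu$
with the pairs $(X',j)$, where $X'\in O$ has a straight shape $\nu$ and
$1\leq j\leq c^\lambda_{\mu\nu}$. Some sequence of moves carries $X$
bijectively onto $X'$. Let $r$ be this bijection on $X$, and put $\kappa=j$
there. Doing so for every $O$ proves the theorem.
\end{proof}

\section{Two boxes}\label{S:two}

In this section and the next, $\LL$ is a box rule and all tableaux are
standard. The conditions of Theorem~\ref{T:box} are invariant under
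transposition, so we assume that the lattice is $\Y$ or $\Lambda_n$. By
Proposition~\ref{P:RSSW}, condition (i) implies the other two. Both converses
end with the following lemma.

\begin{lem}\label{L:desc}
If $\LL$-moves on tableaux with two boxes preserve ascents and descents, then
$\LL$ is classical.
\end{lem}

\begin{proof}
Suppose that a switching rule takes $\gamma=\beta$ when $\delta/\alpha$
consists of the non-adjacent boxes $x<y$. By~\eqref{E:alt}, $\delta$ has an
addable box $z$ with $x<z<y$. Apply to the descent $(\alpha+x;y,z)$ the inner
move with left column $\alpha\subset\alpha+x$. The result is $(\alpha;x,y)$ or
$(\alpha;x,z)$. Both are ascents, a contradiction.

For an insertion rule, let $u,x$ be distinct removable boxes of $\beta$. The
inner moves that add $x$ and then $u$ give
$$
 (\beta-u-x;\,u,x)\ \longmapsto\ (\beta-u;\,u,\varphi_\beta(x))\ \longmapsto\
 (\beta;\,\varphi_\beta(u),\varphi_\beta(x))\,.
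$$
Hence $\varphi_\beta$ is increasing.
\end{proof}

\begin{proof}[Proof that {\rm(ii)} implies {\rm(i)} in Theorem~\ref{T:box}]
Let $A$ and $B$ be the orbits of the tableaux of shapes $(2)$ and $(1,1)$.
By~\eqref{E:K}, every horizontal domino lies in $A$ and every vertical domino
lies in $B$. Of the two tableaux on a pair of non-adjacent boxes, one lies in
$A$ and the other in $B$. The consecutive pairs of any tableau thus spell a
word in $A$ and $B$, which is preserved by moves, by (M1).

The two tableaux of straight shape $(2,1)$ have words $AB$ and $BA$, or else
$AA$ and $BB$. In the second case no straight tableau has the word $AB$ or
$BA$. By (M3) no tableau does, and so every word is constant. But the tableau
with rows $125$ and $346$ begins with a horizontal domino and ends with a
vertical one. So the first case holds, and~\eqref{E:K} gives the following.
\begin{enumerate}
\item[$(*)$] A shape with three boxes has one tableau with word $AA$ if it is
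a horizontal strip, and none otherwise. The same holds for $BB$ and vertical
strips.
\end{enumerate}

We show that $A$ is the set of ascents, by induction on the difference of the
two diagonals. Dominoes start the induction. Let $x=(i,j)$ and $y=(i',j')$ be
addable to $\mu$, with $x<y$, so that $i'<i$ and $j<j'$. Suppose for a
contradiction that $(\mu;y,x)\in A$ and $(\mu;x,y)\in B$.

If $j+1<j'$, let $z$ be the highest box of column $j+1$ outside $\mu$. It is
addable to $\mu+x$, and $x<z<y$. By induction, $(x,z,y)$ and $(y,x,z)$ both
have the word $AA$, contrary to $(*)$.

If $i'+1<i$, let $z$ be the leftmost box of row $i'+1$ outside $\mu$. It is
addable to $\mu+y$, and $x<z<y$. Now $(y,z,x)$ and $(x,y,z)$ both have the
word $BB$, contrary to $(*)$.

Otherwise $y=(i-1,j+1)$. With $z=(i,j+1)$, the tableau $(y,x,z)$ has the word
$AA$, but its shape is not a horizontal strip. This completes the induction,
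and Lemma~\ref{L:desc} applies.
\end{proof}

\section{Three boxes}\label{S:three}

Assume condition (iii) of Theorem~\ref{T:box}. By Theorem~\ref{T:LR}, each
class of tableaux with three boxes has one or two members. Let $\sigma$ be the
involution whose orbits are these classes. Theorem~\ref{T:LR} and the Pieri
rules also show that
\begin{equation}\label{E:fix}
 \begin{minipage}{0.8\textwidth}
 on each shape with three boxes, $\sigma$ has as many fixed points as there are
 monotone tableaux.
 \end{minipage}
\end{equation}
Let $\sigma^0$ be this involution for the classical rule, as described in
(F2). We will show that $\sigma=\sigma^0$. By~\eqref{E:fix} this holds on
connected shapes, which are rows, columns, and the shape $(2,1)$ and its
rotation.

On tableaux with four boxes, let $\sigma_1$ apply $\sigma$ to the first three
boxes and let $\sigma_2$ apply it to the last three. By (M1) and (M2), both
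commute with moves. Hence
$$
 F:=\{P\mid\sigma_1P=\sigma_2P=P\}\quad\mbox{and}\quad
 D:=\{P\mid\sigma_1P=\sigma_2P\neq P\}
$$
are unions of orbits. Since $\sigma_1$ keeps the last box and $\sigma_2$ keeps
the first, they act on $D$ by exchanging the two middle boxes.

Write $F^0$ and $D^0$ for these sets when the rule is classical. Then $F^0$
consists of the monotone tableaux, and $D^0$ of the tableaux $(p,q,r,t)$ in
which both $p$ and $t$ lie between $q$ and $r$. The members of $D^0$ form the
double edges of Assaf's dual equivalence graphs~\cite{As}.

\begin{lem}\label{L:four}
On each shape with four boxes, $|F|=|F^0|$ and $|D|=|D^0|$.
\end{lem}

\begin{proof}
By~\eqref{E:K} we need only treat straight shapes. A row or a column lies in
$F$, and both tableaux of shape $(2,2)$ lie in $D$. It remains to show that no
tableau of shape $(3,1)$ or $(2,1,1)$ lies in $F\cup D$.

By~\eqref{E:fix}, each of $\sigma_1,\sigma_2$ acts as a transposition on the
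three tableaux of shape $(3,1)$. Two transpositions of three objects agree
everywhere or nowhere. Suppose they agree everywhere. Since
$s_{(3,2)/(1)}=s_{(3,1)}+s_{(2,2)}$, every tableau of shape $(3,2)/(1)$ then
lies in $F\cup D$, by~\eqref{E:K}. However, $\sigma_1$ changes the first box
of the tableau $((1,2),(2,1),(2,2),(1,3))$, and $\sigma_2$ does not. So they
agree nowhere. If $(2,1,1)$ belongs to the lattice, it is treated by the
transposed argument.
\end{proof}

\begin{lem}\label{L:sigma}
We have $\sigma=\sigma^0$.
\end{lem}

\begin{proof}
The {\it width} of a skew shape is the difference between its largest and
smallest diagonals. Assume that $\sigma=\sigma^0$ in widths less than $s$. We
treat width $s$ in three steps.\smallskip

{\it Step 1. If $P=(p,q,r)$ has width $s$ and is not monotone, and $p$ is not
adjacent to $r$, then $\sigma P\neq P$.}

Suppose first that $r$ lies between $p$ and $q$. Then $p$ is adjacent to
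neither $q$ nor $r$, so $p$ and $r$ are both removable from the outer border.
By~\eqref{E:alt}, this border has an addable box $z$ between them. Set
$P^+:=(p,q,r,z)$. Its part $(q,r,z)$ is monotone of width less than $s$, and
so is fixed by $\sigma$.

Otherwise $p$ lies between $q$ and $r$. Then $p$ and $r$ are both addable to
the inner border, which has a removable box $z$ between them. Set
$P^+:=(z,p,q,r)$. Its part $(z,p,q)$ is fixed for the same reason.

In either case, $\sigma P=P$ would put the non-monotone tableau $P^+$ in $F$.
Every monotone tableau with the shape of $P^+$ is also in $F$, since its first
three boxes and its last three boxes have width less than $s$. This
contradicts Lemma~\ref{L:four}.\smallskip

{\it Step 2. On a monotone tableau of width at most $s$, the involution
$\sigma$ does not act by exchanging two consecutive boxes.}

We may assume that the shape has width $s$ and is not connected. If no two of
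its boxes are adjacent, then by Step 1 and~\eqref{E:fix} its monotone tableaux
are fixed. Otherwise it consists of a domino $(u,v)$ and a separate box $y$,
and its tableaux are $(y,u,v)$, $(u,y,v)$, and $(u,v,y)$. Just one of them,
$P$, is monotone, and it is the first or the last. Let $P'$ be the other of
these two. By Step 1, $\sigma P'\neq P'$, and so $\sigma P$ is $P$ or $P'$.
Neither comes from $P$ by exchanging two consecutive boxes.\smallskip

{\it Step 3. We have $\sigma=\sigma^0$ in width $s$.}

Let $(p,q,r,t)\in D$ have width $s$. Then $\sigma$ exchanges $(p,q,r)$ with
$(p,r,q)$. By Step 2 neither is monotone, so $p$ lies between $q$ and $r$. In
the same way, so does $t$. Thus $D\subseteq D^0$ in width $s$, and
Lemma~\ref{L:four} gives equality there.

Now take a pair of width $s$ exchanged by $\sigma^0$. If it is
$\{(p,q,r),(p,r,q)\}$, use~\eqref{E:alt} to append a box $t$ between $q$ and
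$r$. If it is $\{(q,r,t),(r,q,t)\}$, prepend a box $p$ between $q$ and $r$.
The tableau $(p,q,r,t)$ has width $s$ and lies in $D^0$, hence in $D$. So
$\sigma$ exchanges the pair. The remaining tableaux are monotone, and
by~\eqref{E:fix} they are fixed.
\end{proof}

\begin{proof}[Proof that {\rm(iii)} implies {\rm(i)} in Theorem~\ref{T:box}]
By Lemma~\ref{L:sigma}, a move does not change whether three consecutive boxes
are monotone. So if it reverses one ascent or descent of a tableau, it
reverses them all.

If $\LL$ is not classical, Lemma~\ref{L:desc} gives a move by one box that
reverses an ascent or descent. Passing to its inverse if necessary, we may
take it to be inner. Append three boxes in the first row to the tableau, and
extend the move by (M1). The last three boxes of the result are decreasing, so
they lie in different rows. On the other hand, each shape in the bottom row of
the growth diagram has one box more than the shape above it. So at least two
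of these three boxes lie in the first row, a contradiction.
\end{proof}

\section{Horizontal strips}\label{S:strips}

We have not assumed that a reversible rule commutes with standard renumbering.
This will come out of the proof.

\begin{proof}[Proof of Theorem~\ref{T:strip}]
By Proposition~\ref{P:RSSW}, (i) implies (ii) and (iii). By (F1), (iii)
implies (iv). It therefore suffices to show that each of (ii) and (iv) holds
for at most one rule on a given lattice.

Assume (iv), so that tableaux of the same straight shape are $\LL$-dual
equivalent. By Theorem~\ref{T:box}, $\LL$ is classical on boxes. Regard a
horizontal strip $S$ as a tableau with one step. We claim that
$S\approx st(S)$. By (M3), moves by single boxes take $S$ to a straight row
$S_0$, and $S_0\approx st(S_0)$. The inverse moves return $S_0$ to $S$. They
act classically on $st(S_0)$, so they take it to an increasing tableau. This
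has the shape of $S$ and must be $st(S)$, which proves the claim.

Now let $S$ and $S'$ be the two given sides of a square. By the claim, the
missing corner does not change if we replace $S$ by $st(S)$ and fill in the
larger growth diagram. Transposing that diagram, we may also replace $S'$ by
$st(S')$. Thus $\LL$ is determined by its box rule.

Next assume (ii), and let $\LL$ be a switching rule. Given
$(\alpha,\beta,\delta)$, put $b:=|\delta/\beta|$, and choose a tableau $P$ of
straight shape $\beta$ whose last step is $\beta/\alpha$. Move $P$ using the
right column $\beta\subset\delta$. The left column is a straight horizontal
strip, so the result has shape $\delta/(b)$. By (F1) and the Pieri rule, only
one tableau of this shape is Knuth-equivalent to $P$. Its penultimate shape is
$\gamma$, which is therefore determined.

Finally, let $\LL$ be an insertion rule satisfying (ii). Given
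$(\alpha,\beta,\gamma)$, put $b:=|\gamma/\alpha|$. Choose a tableau $P$ with
first step $\beta/\alpha$ whose outer border $\omega$ is a rectangle, namely
$(m^n)$ or its transpose. Move $P$ using the left column
$\alpha\subset\gamma$. There is only one horizontal strip $\omega^+/\omega$ of
size $b$, so the result has shape $\omega^+/\gamma$. Transposing if necessary,
regard shapes as highest weights of $GL_n$. Then $c^{\omega^+}_{\gamma\nu}$ is
the multiplicity of $V_\nu$ in $V_\gamma^*\otimes V_{\omega^+}$, and
$V_{\omega^+}$ is a symmetric or exterior power twisted by $\det^m$. By the
Pieri rules this multiplicity is at most one. So (F1) determines the result of
the move, and with it its second shape $\delta$.
\end{proof}

\section{Bumping schemes}\label{S:bump}

A partition has one more addable box in $\Y$ than it has removable boxes, so
no insertion rule on $\Y$ is reversible. Following Garsia and
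McLarnan~\cite{GM}, a {\it bumping scheme} is a choice, for each $\beta\in\Y$,
of an injection $\varphi_\beta$ from its removable boxes to its addable boxes.
Each gives a Robinson--Schensted correspondence~\cite{Fo,GM}.

Only the inner moves of a bumping scheme $\LL$ are always defined. In this
section `move' means inner move, $\LL$-dual equivalence is defined by these
moves, and tableaux are standard. The move by one box $z$ carries a box $c$,
initially $z$, along the tableau $(\mu;x_1,\ldots,x_k)$. If $x_i\neq c$,
nothing changes. If $x_i=c$, both are replaced by $\varphi_\beta(x_i)$, where
$\beta=\mu+x_1+\cdots+x_i$ is taken in the original tableau. As each
$\varphi_\beta$ is injective, a move is injective on the tableaux of a given
shape.

For a removable box $x$ of $\beta$, let $x^-<x<x^+$ be the nearest addable
boxes. Then $x^-$ lies in the next row and $x^+$ in the next column. Internal
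row insertion always chooses $x^-$, and internal column insertion always
chooses $x^+$.

\begin{defn}
Let $Z$ be a set of boxes in the positive quadrant which is closed under
moving right and moving up within the quadrant. The scheme $\I_Z$ has
$\varphi_\beta(x)=x^+$ for $x\in Z$, and $\varphi_\beta(x)=x^-$ for
$x\notin Z$.
\end{defn}

If $x<y$ are removable and $x\in Z$, then $y\in Z$, so these maps are
injective. There are uncountably many choices of $Z$. Haiman~\cite{Ha89} also
combined row and column insertion, but there the choice between them depends
on marks attached to letters, and here it depends on position.

\begin{thm}\label{T:bump}
Let $\LL$ be a bumping scheme.
\begin{enumerate}
\item[(i)] Every $\LL$-move takes dual equivalent tableaux to dual equivalent
tableaux if and only if $\LL=\I_Z$ for some $Z$. In that case $\LL$-moves also
preserve Knuth equivalence class.
\item[(ii)] $\LL$-dual equivalence is dual equivalence if and only if $\LL$ is
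row insertion or column insertion.
\end{enumerate}
\end{thm}

\begin{proof}
If $x\in Z$ then $x^+\in Z$, and if $x\notin Z$ then $x^-\notin Z$. So the
$\I_Z$-move by a box $z$ is the $\IC$-move when $z\in Z$, and the $\IR$-move
otherwise. By Proposition~\ref{P:RSSW} it preserves both equivalences.

Conversely, suppose that $\LL$-moves preserve dual equivalence. Being
injective, they take each pair in (F2) to such a pair. Let $x$ be removable
from $\beta$, put $y:=\varphi_\beta(x)$, and apply the move by $x$ to the pair
\begin{equation}\label{E:pair}
 (\beta-x;\,x,x^-,x^+)\,,\qquad(\beta-x;\,x,x^+,x^-)\,.
\end{equation}
If $y\neq x^\pm$, the results are $(y,x^-,x^+)$ and $(y,x^+,x^-)$, one of
which is monotone. So $y=x^+$ or $y=x^-$, and we call this the {\it sign} of
$x$ in $\beta$.

We claim that the sign does not depend on $\beta$. Every partition with $x$
removable is obtained from the rectangle with corner $x$ by adding boxes not
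adjacent to $x$. So it suffices to compare $\beta$ with $\beta+u$, for such a
box $u$. Suppose that $x<u$, the other case being the transpose. Then $x^-$ is
the same in both shapes. Choose $z$ addable to $\beta+u$ with $x<z<u$, and
apply the move by $x$ to the pair $(x,u,z)$, $(u,x,z)$. The first result is
$(x^-,u,z)$ exactly when $x$ has sign $-$ in $\beta$. The second is
$(u,x^-,z)$ exactly when $x$ has sign $-$ in $\beta+u$. These two tableaux
form a pair in (F2), so one occurs if and only if the other does. This proves
the claim.

Let $Z$ be the set of boxes with sign $+$. If $x\in Z$, the results
of~\eqref{E:pair} begin with $y,x^-$ and with $y,\varphi_{\beta+y}(y)$, where
$y=x^+$. By (F2), $y$ lies between $x^-$ and $\varphi_{\beta+y}(y)$, and so
$y\in Z$. We may choose $\beta$ so that $x^+$ is the right neighbour of $x$.
Hence $Z$ is closed under moving right. By the transposed argument, its
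complement is closed under moving down. Thus $\LL=\I_Z$, which proves (i).

If $\LL$-dual equivalence is dual equivalence, then moves preserve it, and so
$\LL=\I_Z$. Suppose that $Z$ is neither empty nor the whole quadrant. Then
some hook has addable boxes $x<y$ with $x\notin Z$ in the first column and
$y\in Z$ in the first row. Consider the tableaux $(x,y)$ and $(y,x)$. A move
by one box acts on both in the same way: it replaces $x$ by $x^-$, or $y$ by
$y^+$, or neither. The new boxes again satisfy $x<y$, $x\notin Z$, and
$y\in Z$. So the two tableaux are $\LL$-dual equivalent, although they are not
dual equivalent.

It remains to check that inner moves alone give dual equivalence for column
insertion; row insertion is its transpose. By (i), dual equivalent tableaux
are $\LL$-dual equivalent. Conversely, regard two $\LL$-dual equivalent
tableaux as lying in $\Lambda_n$ for a large $n$, and move their inner border
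to a rectangle $(m^n)$. The results have a common shape which is a translate
of a straight shape, so they are dual equivalent. The two growth diagrams have
the same right column, so one outer $\IC$-move in $\Lambda_n$ restores both
tableaux. By Proposition~\ref{P:RSSW}, they are dual equivalent.
\end{proof}

\end{document}
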